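\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MB}{\mathcal M_{\mathrm{B}}}
\newcommand{\cir}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
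\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Diagrams of irregular connections and plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Douçot's theorem that the diagram of an irregular
connection on the Riemann sphere is invariant under the action of $\SL_2(\C)$ on
the Weyl algebra. All the edge and loop multiplicities of the core diagram are
given by a single intersection formula, in which position and momentum play
symmetric roles, and the Fourier--Laplace transform exchanges the two. The
argument applies to every holonomic module and to every automorphism of the Weyl
algebra. We also give a short derivation of the dimension formula for the wild
character variety.
\end{abstract}

\maketitle

\section{Introduction}

This note belongs to the study of moduli spaces of meromorphic connections by
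means of graphs. Crawley-Boevey \cite{CB} related Fuchsian systems to star-shaped
graphs. Boalch \cite{Bo12} and Hiroe--Yamakawa \cite{HY} treated connections with
one unramified irregular pole. To allow this pole to be ramified,
Boalch--Yamakawa introduced graphs whose edges may have negative multiplicity.

\begin{definition}[\cite{BY20}]
A \emph{diagram} consists of a finite set of nodes and a symmetric integer matrix
$B$, indexed by the nodes, with even diagonal entries.
\end{definition}

Douçot \cite{Dou} then attached a diagram $\Gamma(E,\nabla)$ to every algebraic
connection $(E,\nabla)$ on a Zariski open subset of $\Pbb^1=\C\cup\{\infty\}$,
whatever its singularities. His definition, recalled below, makes sense more
generally for holonomic modules over the Weyl algebra
$\D=\C[z]\cir{\partial_z}$. The group $\SL_2(\C)$ acts on these modules by linear
substitutions in $z$ and $\partial_z$. The rank and the singular points are not
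preserved, but the main theorem of \cite{Dou} says that the diagram is. We prove
it in the following form.

\begin{theorem}\label{thm:main}
Let $g$ be an element of $\SL_2(\C)$, or more generally an automorphism of $\D$.
Then $\Gamma(g\cdot M)\cong\Gamma(M)$ for every holonomic $\D$-module $M$. In
particular
\[
\Gamma(g\cdot(E,\nabla))\cong\Gamma(E,\nabla)
\]
for every irreducible connection $(E,\nabla)$ for which $g\cdot(E,\nabla)$ is
defined.
\end{theorem}

The proof in \cite{Dou} expresses the edge multiplicities through chains of
greatest common divisors of exponents, finds the monomials of a Legendre
transform, and compares the chains on the two sides. It then factorises generic
matrices so that all singularities stay at infinity, and treats the singularities
at finite distance by a further computation.

We replace all of these steps by one identity. An exponential factor $q$ defines
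a parametrised branch $(x(t),y(t))$ of a plane curve, essentially $y=dq/dx$. Take
two distinct Stokes circles, with branches $(x,y)$ and $(x',y')$ whose pole orders
are $(m,n)$ and $(m',n')$. We show that the number of edges between them is
\begin{equation}\label{eq:intro}
mn'+m'n-\dim_\C
\frac{\C[[s,t]]}{\bigl(s^mt^{m'}(x(s)-x'(t)),\ s^nt^{n'}(y(s)-y'(t))\bigr)},
\end{equation}
wherever the two circles lie on $\Pbb^1$. Dividing the two generators by $s-t$
gives a version for loops (Proposition~\ref{prop:key}). The proof is the
computation of one determinant. The Fourier--Laplace transform sends $(x,y)$ to
$(y,-x)$, and this visibly preserves \eqref{eq:intro}. No Legendre transform is
ever expanded as a series.

Apart from the formal classification, the invariance under $\SL_2(\C)$ uses one
substantial result, the stationary phase formula. This is also the starting point
of \cite{Dou}. It transforms one Stokes circle at a time, and so identifies the
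nodes of the two diagrams without saying anything about the edges of the core. No
result of \cite{Dou} is used.

For completeness we also reprove the other general property of the diagram
established in \cite{Dou}. Let $(\cdot\,,\cdot)$ be the bilinear form with matrix
$2-B$.

\begin{theorem}\label{thm:dim}
The symplectic wild character variety $\MB$ of an irreducible connection has
dimension $2-(\mathbf d,\mathbf d)$, where $\mathbf d$ is the dimension vector of
any minimal marking.
\end{theorem}

The argument has several precursors.

1) The closest is the work of Hiroe \cite{Hi14}. He associates a plane curve germ
to an irreducible formal connection, and expresses intersection numbers and Milnor
numbers through the irregularities of $\Hom$ and $\End$. The determinant
computation in Proposition~\ref{prop:key} is a variant of his, and both are
instances of the classical Halphen--Zeuthen formula. In his coordinates the local
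Fourier transforms become blow-ups and other birational maps, which change
intersection numbers. What we add is that in the coordinates $(x,y)$, with the term
$mn'+m'n$, one obtains exactly Douçot's multiplicities, by a formula which is
symmetric.

2) It is classical that the Legendre transform rotates the curve $y=dq/dx$.
Recently Petukhov--Sulimov \cite{PS} have encoded the exponential factors of
holonomic $\D$-modules by truncated jets of plane curves at infinity, equivariantly
under automorphisms of $\D$. Our branches express the same idea, although we do not
rely on their results.

3) Bloch--Esnault \cite{BE} proved that the Fourier transform preserves the index
of rigidity, which is the single value $(\mathbf d,\mathbf d)$ of the bilinear
form. Hiroe \cite{Hi19} related this index to the Euler characteristic of a
spectral curve.

4) Building on \cite{Dou} and on the theory of fission trees, Douçot \cite{Dou26}
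has constructed a finer $\SL_2(\C)$-invariant, the enriched tree, which determines
the diagram. We do not recover this finer invariant. It records characteristic
exponents, which our proof is designed to avoid.

\subsection{The diagram}

Each Stokes circle $I$ lies over a point $a_I\in\Pbb^1$, and has an irregularity
$\alpha_I$ and a ramification $\beta_I$. For two circles over the same point one
sets $A_{IJ}=\Irr\Hom(I,J)$. A connection, or a holonomic module, has finitely many
\emph{active} circles, each carrying an invertible matrix $T_I$ defined up to
conjugacy. These notions are recalled in \S\ref{sec:formal}.

\begin{definition}[\cite{BY20,Dou}]\label{def:diagram}
The \emph{core diagram} has the active circles as nodes, and multiplicities
\begin{equation}\label{eq:B}
B_{IJ}=B_{JI}=
\begin{cases}
A_{IJ}-\beta_I\beta_J+\delta_{IJ} & \text{if } a_I=a_J=\infty,\\
A_{IJ}-\beta_I\beta_J+\delta_{IJ}-\alpha_I\beta_J-\alpha_J\beta_I
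   & \text{if } a_I=a_J\neq\infty,\\
\beta_I(\alpha_J+\beta_J) & \text{if } a_I=\infty,\ a_J\neq\infty,\\
0 & \text{if $a_I,a_J$ are finite and distinct.}
\end{cases}
\end{equation}
The diagram $\Gamma$ is obtained by attaching a \emph{leg} to each core node $I$.
This is a chain of $k$ nodes joined by simple edges, whose first node is $I$, where
$k$ is the degree of the minimal polynomial of $T_I$.
\end{definition}

A \emph{minimal marking} is an ordering $\xi_1,\dots,\xi_k$ of the roots of each of
these minimal polynomials. Its dimension vector $\mathbf d$ has the value
$\rank\,(T_I-\xi_1)\cdots(T_I-\xi_{j-1})$ at the $j$-th node of the leg of $I$.

\subsection{Organisation of the paper}

Section~\ref{sec:formal} fixes notation for formal data, and
Section~\ref{sec:action} recalls how they transform. Section~\ref{sec:invariance}
contains the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:dim} is proved
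independently in Section~\ref{sec:dim}, and Section~\ref{sec:examples} gives some
examples.

\section{Formal data}\label{sec:formal}

This section collects standard material, for which we refer to
\cite{Mal,Sab,Ari}.

\subsection{Stokes circles}

Put $z_a=z-a$ for $a\in\C$, and $z_\infty=1/z$. Let $t^\beta=z_a$, and let
$q\in t^{-1}\C[t^{-1}]$ be such that the $\beta$ conjugates $q(\omega t)$, with
$\omega^\beta=1$, are distinct. The set of these conjugates is a \emph{Stokes
circle} $I=\cir{q}_a$ over $a$. Its \emph{ramification} is $\beta$, and its
\emph{irregularity} $\alpha$ is the pole order of $q$ in $t$. Throughout, a series
without a pole has pole order $0$. The \emph{tame circle} $\cir{0}_a$ has
$\alpha=0$ and $\beta=1$.

Let $I'=\cir{q'}_a$ be a circle of ramification $\beta'$ over the same point.
(Primes never denote derivatives.) The number $A_{II'}=\Irr\Hom(I,I')$ is the sum
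of the pole orders in $z_a$ of the $\beta\beta'$ differences between a conjugate of
$q$ and a conjugate of $q'$. By Galois symmetry the $\beta'$ conjugates of $q'$
contribute equally. Taking now $t^{\beta'}=z_a$, we get
\begin{equation}\label{eq:A}
A_{II'}=\sum_{\omega^\beta=1}p_\omega,
\qquad
p_\omega=\text{pole order in $t$ of }\ q(\omega t^{\beta'/\beta})-q'(t).
\end{equation}

\begin{remark}
For $I=I'$, the substitution $t\mapsto\omega t$ shows that
$p_{\omega^{-1}}=p_\omega$, and $p_1=0$. If $\beta$ is even then $p_{-1}$ is odd,
since $q(-t)-q(t)$ is nonzero and odd in $t$. Thus $A_{II}\equiv\beta-1$ modulo
$2$. Hence $B_{II}$ is even, and $\Gamma$ is a diagram.
\end{remark}

By the Hukuhara--Turrittin--Levelt theorem, a connection over $\C((z_a))$ is a
finite direct sum indexed by distinct circles over $a$. The summand of $\cir{q}_a$
is the direct image under $z_a=t^\beta$ of $(d+dq)\otimes R$, where $R$ is a nonzero
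regular connection over $\C((t))$. The circles that occur are unique, and so is the
conjugacy class of the monodromy of each $R$, called the \emph{formal monodromy}.
(One may use $d-dq$ instead. This changes the sign of every $q$ and does not affect
\eqref{eq:B}.)

\subsection{Holonomic modules and connections}

Let $M$ be a holonomic $\D$-module. Put $M_\infty=\C((1/z))\otimes_{\C[z]}M$. For
$a\in\C$ let $M_a$ be the formal vanishing cycles of $M$ at $a$
\cite[\S\S3.1, 4.1]{Ari}. This is a connection over $\C((z_a))$. It depends only on
$\C[[z_a]]\otimes_{\C[z]}M$, and it is zero for all but finitely many $a$.

The \emph{active circles} of $M$ are the circles occurring in the connections
$M_a$, $a\in\Pbb^1$, and $T_I=T_I(M)$ is the formal monodromy of $I$. These are the
modified formal data of \cite{Dou}, and they define $\Gamma(M)$.

For a connection, $\Gamma(E,\nabla)$ is the diagram of its minimal extension $M$ to
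the affine line. Explicitly, let $E_a$ be the formal connection induced by
$(E,\nabla)$ at $a$. Then $M_\infty=E_\infty$. For $a\in\C$, one obtains $M_a$ from
$E_a$ by replacing the formal monodromy $T$ of the tame circle by its restriction
to $\im(T-1)$, so that this circle is discarded if $T=1$ \cite[\S3.4]{Ari}. This
agrees with the definition in \cite{Dou}. (Conventions that replace some $T_I$ by
its inverse give the same legs and the same dimension vectors.)

\section{Action of \texorpdfstring{$\SL_2(\C)$}{SL2(C)}}\label{sec:action}

\subsection{Generators}\label{sec:generators}

If $g$ is an automorphism of $\D$ and $M$ is holonomic, we write $g\cdot M$ for the
holonomic module obtained by composing the action of $\D$ with $g$. Two kinds of
automorphisms will be enough:
\begin{itemize}
\item the \emph{Fourier--Laplace transform} $F\colon z\mapsto-\partial_z,\
\partial_z\mapsto z$;
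\item the \emph{twists} $z\mapsto z,\ \partial_z\mapsto\partial_z+dp/dz$, with
$p\in z\C[z]$, which tensor a module with the rank one connection $d+dp$.
\end{itemize}
The twists with $p=\lambda z^2$ form one of the two unipotent triangular subgroups
of $\SL_2(\C)$, and their conjugates by $F$ form the other. So $F$ and these twists
generate $\SL_2(\C)$. By a theorem of Dixmier \cite[Théorème 8.10]{Dix}, $F$ and all
the twists generate the full automorphism group of $\D$.

The simple holonomic modules are the minimal extensions of irreducible connections,
together with the delta modules $\D/\D z_a$, $a\in\C$. If $(E,\nabla)$ is
irreducible with minimal extension $M$, then $g\cdot M$ is again simple. By
definition $g\cdot(E,\nabla)$ is the connection with minimal extension $g\cdot M$.
It exists unless $g\cdot M$ is a delta module, which for $g\in\SL_2(\C)$ can happen
only for the rank one connections $d+(\lambda z+\nu)dz$.

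\subsection{The stationary phase formula}

We use it in the following form.

\begin{theorem}[\cite{Mal,BE,GL,Fang,Sab}]\label{thm:phase}
There is a permutation $I\mapsto\widehat I$ of the set of all Stokes circles with
the following property. For any holonomic module $M$, the circle $\widehat I$ is
active for $F\cdot M$ if and only if $I$ is active for $M$, and then
$T_{\widehat I}(F\cdot M)$ is conjugate to one of $\pm T_I(M)^{\pm1}$. The
permutation is given as follows.
\begin{enumerate}
\item For $a\in\C$, it sends $\cir{0}_a$ to $\cir{-az}_\infty$, and
$\cir{az}_\infty$ to $\cir{0}_a$.
\item Let $I=\cir{q}_a$ be any other circle. Put $x=a+t^\beta$ if $a\in\C$ and
$x=t^{-\beta}$ if $a=\infty$. Let $y=dq/dx$, a nonconstant element of $\C((t))$,
and let $b=y(0)\in\Pbb^1$. Choose a uniformiser $\tau$ of $\C((t))$ such that
$y=b+\tau^e$ if $b\in\C$ and $y=\tau^{-e}$ if $b=\infty$, where $e\geq1$. Then
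$\widehat I=\cir{\widehat q\,}_b$ has ramification $e$, and $\widehat q$ is the
polar part in $\tau$ of $q-xy$.
\end{enumerate}
\end{theorem}

The formal data of $F\cdot M$ are obtained from those of $M$ by the local Fourier
transforms \cite{BE,GL}; see \cite[\S\S2.3--2.4]{Ari} for the statement in terms of
vanishing cycles. Case (1) is in \cite{Mal}. Case (2) is the explicit formula of
Fang and Sabbah \cite[\S5]{Sab}, see also \cite{GS}. The ramification is exactly
$e$ because the local transforms are equivalences of categories, and so preserve
irreducibility.

\section{Invariance of the diagram}\label{sec:invariance}

\subsection{Branches}

We first restate the permutation of Theorem~\ref{thm:phase} in a way that treats
all circles alike.

\begin{definition}\label{def:branch}
A \emph{branch} of the circle $I=\cir{q}_a$ is a pair $(x,y)\in\C((t))^2$ such that
at least one of $x,y$ has a pole and, after a change of the uniformiser $t$,
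\[
x=\begin{cases}a+t^\beta&\text{if }a\in\C,\\ t^{-\beta}&\text{if }a=\infty,\end{cases}
\qquad\quad
y\,dx\in dq+\C[[t]]\,\frac{dt}{t}.
\]
We write $m$ and $n$ for the pole orders of $x$ and $y$.
\end{definition}

It follows from the definition that
\begin{equation}\label{eq:mn}
m=\beta\quad\text{if }a=\infty,
\qquad\qquad
(m,n)=(0,\alpha+\beta)\quad\text{if }a\in\C.
\end{equation}
This includes the tame circles over $a\in\C$, for which $y$ must have a simple
pole.

\begin{lemma}\label{lem:rotate}
Every circle $I$ has a branch $(x,y)$ such that $(y,-x)$ is a branch of
$\widehat I$.
\end{lemma}

\begin{proof}
For $a\in\C$, take $(a+t,\,1/t)$ for $\cir{0}_a$ and $(1/t,\,a+t)$ for
$\cir{az}_\infty$. For any other circle take the pair $(x,y)$ of
Theorem~\ref{thm:phase}(2). Either $a=\infty$ and $x$ has a pole, or $a\in\C$,
$q\neq0$ and $y$ has a pole. Moreover $y\,dx=dq$, and $-x\,dy=d(q-xy)$ differs from
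$d\widehat q$ by a form without a pole.
\end{proof}

\subsection{A symmetric formula for the number of edges}

\begin{proposition}\label{prop:key}
Let $I$ and $I'$ be Stokes circles, with branches $(x,y)$ and $(x',y')$ of pole
orders $(m,n)$ and $(m',n')$. If $I\neq I'$ put $\eps=0$. If $I=I'$ put $\eps=1$,
and take the same branch twice. Define $X,Y\in\C[[s,t]]$ by
\[
X=\frac{s^mt^{m'}\bigl(x(s)-x'(t)\bigr)}{(s-t)^\eps},
\qquad
Y=\frac{s^nt^{n'}\bigl(y(s)-y'(t)\bigr)}{(s-t)^\eps}.
\]
Then $\mu=\dim_\C\C[[s,t]]/(X,Y)$ is finite, and
\begin{equation}\label{eq:key}
B_{II'}=(m-\eps)(n'-\eps)+(m'-\eps)(n-\eps)-\mu.
\end{equation}
\end{proposition}

\begin{proof}
Changing the uniformisers modifies $X$ and $Y$ by an automorphism of $\C[[s,t]]$
and by units. (When $\eps=1$ we make the same change $\varphi$ in both variables,
and $(\varphi(s)-\varphi(t))/(s-t)$ is a unit.) So we may assume that both branches
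have the form displayed in Definition~\ref{def:branch}. Write $I=\cir{q}_a$ and
$I'=\cir{q'}_{a'}$.

Suppose that $a\neq a'$. Then $X(0,0)$ is $a-a'$ if both points are finite, and
$\pm1$ otherwise. Hence $\mu=0$. By \eqref{eq:mn}, $mn'+m'n$ is $0$ if both points
are finite, and $\beta(\alpha'+\beta')$ if $a=\infty$. The case $a'=\infty$ is
symmetric. This agrees with \eqref{eq:B}.

Suppose that $a=a'$. Then $\pm X=(s^\beta-t^{\beta'})/(s-t)^\eps$ is a monic
polynomial in $s$. Its $\beta-\eps$ roots are
\[
s_\omega=\omega t^{\beta'/\beta},
\qquad\text{where $\omega^\beta=1$, and $\omega\neq1$ if $\eps=1$.}
\]
They have positive order, so $\C[[s,t]]/(X)=\C[[t]][s]/(X)$ by Weierstrass
division. On this free $\C[[t]]$-module, multiplication by $Y$ has determinant
$\prod_\omega Y(s_\omega,t)$. The dimension of its cokernel is the order of the
determinant:
\begin{equation}\label{eq:det}
\mu=\sum_\omega\ord_tY(s_\omega,t).
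\end{equation}
Since $x(s_\omega)=x'(t)$, the definition of a branch gives
\[
\bigl(y(s_\omega)-y'(t)\bigr)\,dx'=d\bigl(q(s_\omega)-q'(t)\bigr)+f\,\frac{dt}{t},
\qquad\ord_tf\geq0.
\]
The difference $q(s_\omega)-q'(t)$ is nonzero, because either $I\neq I'$, or $I=I'$
and $\omega\neq1$. It contains only negative powers of $t$, so it has order
$-p_\omega<0$, and its differential dominates $f\,dt/t$. Put $\sigma=1$ if
$a=\infty$ and $\sigma=-1$ otherwise, so that $dx'$ is a nonzero constant times
$t^{-\sigma\beta'}dt/t$. Then $y(s_\omega)-y'(t)$ has order
$\sigma\beta'-p_\omega$, and
\[
\ord_tY(s_\omega,t)=n\beta'/\beta+n'-\eps+\sigma\beta'-p_\omega.
\]
By \eqref{eq:A} the $p_\omega$ add up to $A=A_{II'}$, since the term omitted when
$\eps=1$ is $p_1=0$. Therefore
\[
\mu=\begin{cases}
n\beta'+n'\beta+\sigma\beta\beta'-A&\text{if }\eps=0,\\
(\beta-1)(2n-1+\sigma\beta)-A&\text{if }\eps=1.
\end{cases}
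\]
Using \eqref{eq:mn}, the right-hand side of \eqref{eq:key} is as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\eps=0&\eps=1\\ \hline
a=\infty&\beta n'+\beta'n-\mu=A-\beta\beta'
        &2(\beta-1)(n-1)-\mu=A-\beta^2+1\\
a\in\C&-\mu=A-\beta\beta'-\alpha\beta'-\alpha'\beta
        &-2(n-1)-\mu=A-\beta^2+1-2\alpha\beta
\end{array}
\]
These are the values of $B_{II'}$ in \eqref{eq:B}.
\end{proof}

\subsection{Invariance under symplectic transformations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:generators} it is enough to treat $F$ and the twists, for an
arbitrary holonomic module $M$. The statement for connections is the case of a
minimal extension.

Consider $F$. By Theorem~\ref{thm:phase}, the map $I\mapsto\widehat I$ is a
bijection between the core nodes of $\Gamma(M)$ and those of $\Gamma(F\cdot M)$. It
preserves the legs, because the minimal polynomials of $\pm T^{\pm1}$ all have the
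same degree. Choose for each circle $I$ a branch $(x,y)$ as in
Lemma~\ref{lem:rotate}, and use the branch $(y,-x)$ for $\widehat I$. Passing from
$(I,I')$ to $(\widehat I,\widehat{I'})$ keeps $\eps$, exchanges $m$ with $n$ and
$m'$ with $n'$, and replaces $(X,Y)$ by $(Y,-X)$. The right-hand side of
\eqref{eq:key} is unchanged, so $B_{\widehat I\,\widehat{I'}}=B_{II'}$.

Consider the twist by $p$. For $a\in\C$ the connection $d+dp$ is trivial over
$\C[[z_a]]$, so $M_a$ is unchanged. At infinity each $\cir{q}_\infty$ becomes
$\cir{q+p}_\infty$, with the same ramification and formal monodromy. Differences of
conjugates are unchanged, hence so are the numbers $A_{IJ}$. A circle at infinity
enters \eqref{eq:B} only through its ramification and these numbers, so the diagram
is unchanged.
\end{proof}

\begin{remark}
Formula \eqref{eq:key} has a geometric reading, which the proof does not need. View
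the branches as germs of curves in $\Pbb^1\times\Pbb^1$. For $I\neq I'$, the number
$\mu$ is their local intersection number, and $mn'+m'n$ is the intersection number
of two curves of bidegrees $(m,n)$ and $(m',n')$. For $I=I'$, the divided
differences $X,Y$ are the classical double point equations of the parametrisation,
so $\mu$ is twice the $\delta$-invariant of the branch, while $(m-1)(n-1)$ is the
arithmetic genus in bidegree $(m,n)$. Thus an edge multiplicity is a virtual number
of intersection points in the affine plane, and $B_{II}/2$ is a virtual genus.
\end{remark}

\section{Dimension of the wild character variety}\label{sec:dim}

\subsection{The quasi-Hamiltonian count}

Let $(E,\nabla)$ be an irreducible connection of rank $r$ on
$\Pbb^1\smallsetminus S$, with $\infty\in S$, and let $G=\GL_r(\C)$. As in
\cite{BY20}, we understand $\MB$ to consist of stable points. Irreducible
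connections give stable points \cite{Bo14,BY23}, so $\MB$ is nonempty.

We recall its construction from \cite{BY15}; see also \cite[Appendix A]{BY20}. Each
$a\in S$ has a group $H_a$ of graded automorphisms, and a twisted quasi-Hamiltonian
$G\times H_a$-space of dimension $r^2+\dim H_a+\Irr\End(E_a)$. The variety $\MB$ is
the reduction of the fusion of these spaces by $G\times\prod H_a$, at the identity
of $G$ and at the twisted conjugacy classes of the formal monodromies. The
stabiliser of a stable point is the group of scalars.

Write $c(T)$ for the dimension of the centraliser of a matrix $T$, and $c_a$ for
the sum of $c(T)$ over the formal monodromies $T$ of the circles of $E_a$. The
stabiliser in $H_a$ of a point of the twisted class is the product of these
centralisers, so the class has dimension $\dim H_a-c_a$. Reduction adds the
dimensions of the classes and subtracts $2(r^2+\sum\dim H_a-1)$. This gives
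\begin{equation}\label{eq:dim}
\dim\MB=2-2r^2+\sum_{a\in S}\bigl(r^2+\Irr\End(E_a)-c_a\bigr).
\end{equation}

\subsection{Comparison with the diagram}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
For each eigenvalue of a matrix $T$, form the Young diagram whose rows are its
Jordan blocks. Then $c(T)$ is the sum of the squares of all the column lengths.
Restricting $T$ to $\im(T-\xi)$ removes the first column for the eigenvalue $\xi$,
so
\begin{equation}\label{eq:cent}
c(T)=c\bigl(T|_{\im(T-\xi)}\bigr)+\bigl(\dim\ker(T-\xi)\bigr)^2.
\end{equation}
Let $d_I=d_1,\dots,d_k$ be the dimensions along the leg of $I$, and $d_{k+1}=0$.
Iterating \eqref{eq:cent} gives $c(T_I)=\sum_j(d_j-d_{j+1})^2$, that is
$2\sum_jd_j^2-2\sum_jd_jd_{j+1}=d_I^2+c(T_I)$. Hence, summing over core nodes,
\begin{equation}\label{eq:form}
-(\mathbf d,\mathbf d)=\sum_{I,J}(B_{IJ}-\delta_{IJ})d_Id_J-\sum_Ic(T_I).
\end{equation}

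By \eqref{eq:B}, the terms involving only circles at infinity add up to
$\Irr\End(E_\infty)-r^2-c_\infty$. For $a\in S\cap\C$, put
\[
r_a=\sum d_I\beta_I,\qquad i_a=\sum d_I\alpha_I,\qquad
A_a=\sum A_{IJ}d_Id_J,\qquad \breve c_a=\sum c(T_I),
\]
where the sums run over the core nodes over $a$. Passing from $E_a$ to $M_a$
removes $k_a=r-r_a$ copies of the tame circle. So
$\Irr\End(E_a)=A_a+2k_ai_a$, and $c_a=\breve c_a+k_a^2$ by \eqref{eq:cent} with
$\xi=1$. The terms of \eqref{eq:form} involving a circle over $a$ add up to
\begin{align*}
(A_a-r_a^2-2i_ar_a)+2r(i_a+r_a)-\breve c_a
&=A_a+2k_ai_a+r^2-k_a^2-\breve c_a\\
&=r^2+\Irr\End(E_a)-c_a.
\end{align*}
There are no edges between circles over distinct finite points. Summing over $S$
and comparing with \eqref{eq:dim} gives $2-(\mathbf d,\mathbf d)=\dim\MB$.
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate Proposition~\ref{prop:key}, omitting constant factors in $X$ and $Y$.
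The first two diagrams are among those listed in \cite[\S7]{Dou}.

\subsection*{Painlevé I}
The circle $\cir{\frac25z^{5/2}}_\infty$ has the branch $(t^{-2},t^{-3})$. Here
$X=s+t$ and $Y=s^2+st+t^2$, so $\mu=2$ and $B_{II}=2\cdot1\cdot2-2=2$. The diagram
is one node with one loop. The rotated branch $(t^{-3},-t^{-2})$ belongs to
$\cir{-\frac35z^{5/3}}_\infty$, which gives the same diagram in rank three.

\subsection*{Doubly degenerate Painlevé III}
The circles $I=\cir{2z^{1/2}}_\infty$ and $J=\cir{-2z^{-1/2}}_0$ have the branches
$(t^{-2},t)$ and $(t^2,t^{-3})$, with pole orders $(2,0)$ and $(0,3)$. For the
pairs $(I,I)$, $(I,J)$ and $(J,J)$ one finds $\mu=0$, $0$ and $2$. Hence
$B_{II}=-2$, $B_{IJ}=6$ and $B_{JJ}=-6$.

\subsection*{Two characteristic exponents}
The circle $I=\cir{\frac25z^{5/2}+\frac49z^{9/4}}_\infty$ has the branch
$(t^{-4},\,t^{-6}+t^{-5})$. The roots of $X$ are $s=it,\,-it,\,-t$, and $Y$ has
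orders $5,5,6$ along them. By \eqref{eq:det} we have $\mu=16$, so
$B_{II}=2\cdot3\cdot5-16=14$. The circle $\widehat I$, of ramification $6$,
therefore also carries seven loops, and no coefficient of $\widehat q$ is needed to
see this.

\end{document}
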